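\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newenvironment{Proof}{\noindent{\sl Proof}\ }{\ $\diamondsuit$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf On the reduction modulo $p$ of an Iwasawa power series}
\bigskip

Fix an odd prime $p$ and an even Dirichlet character $\theta\neq 1$ of conductor $d$ or $pd$, where $p\nmid d$. Iwasawa attached to $\theta$ a power series $f(T,\theta)$, with coefficients in the valuation ring of $\Q_p(\theta)$, which represents the Kubota-Leopoldt $p$-adic $L$-function:
$$\forall s\in\Z_p,\quad f((1+pd)^s-1,\theta)=L_p(s,\theta).$$
We are concerned with its image $\overline{f(T,\theta)}$ in $\F_q[[T]]$, where $\F_q$ is the residue field.

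\medskip
The theorem of B. Ferrero and L. Washington (\cite{FW}) asserts that:
$$\overline{f(T,\theta)}\neq 0,$$
so the invariant $\lambda(f(T,\theta))$ is the order of this series at $T=0$. W. Sinnott found a second proof, based on rational functions (\cite{SI1}), and then showed (\cite{SI2}):
$$\overline{f(T,\theta)}\notin\F_q(T).$$
S. Rosenberg (\cite{ROS}) obtained an explicit bound for $\lambda$ from this approach. B. Angl\`es sharpened both results (\cite{ANG}, Theorem 4.5). He proved that $\overline{f(T,\theta)}$ is not pseudo-rational, i.e. not a quotient of two finite sums $\sum c_i(1+T)^{a_i}$ with $c_i\in\F_q$ and $a_i\in\Z_p$, and that:
$$\lambda(f(T,\theta))<\Big(\frac{p-1}{2}\,\phi(d)\Big)^{\phi(p-1)}.$$
Angl\`es and G. Ranieri (\cite{AR}) extended the first statement to several characters. For $d=1$, L. Jin and J. Lee (\cite{JL}) have lowered the bound by refining the final norm estimate, while keeping the $p$-adic argument of \cite{ANG}. The proofs in \cite{ANG} and \cite{AR} rest on an independence theorem of Sinnott for rational functions of the $(1+T)^a$ (\cite{SI2}, Proposition 1). They also require the kernel of the Leopoldt transform, a study of poles through Gauss sums modulo $p$, and an auxiliary function when $d=1$.

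\medskip
We give here a short proof of both parts of Angl\`es' theorem (Theorem \ref{main}) which needs none of these and treats all $d$ at once. It does not assume the Ferrero-Washington theorem, and so it reproves it. The new step is Lemma \ref{order}: once the exponents $a_i$ are totally ordered, a pseudo-rational expression for $\overline{f(T,\theta)}$ yields a non-empty set of exponents which is stable under $a\mapsto -a$ and has a positive least element. A second simplification is to go from $f(T,\theta)$ to rational functions, in the direction opposite to the Leopoldt transform. The identity that we need is then just the interpolation formula.

The remaining ideas come from earlier work. Relating $f(T,\theta)$ to a sum of rational functions indexed by $\mu_{p-1}$ is Sinnott's method (see also \cite{WAS}, \S 16.2). Clearing denominators and taking a norm (Lemma \ref{norm}) is Rosenberg's method, in the form given to it by Angl\`es. We also follow \cite{ANG} in removing the Euler factor at $p$ and in using the cyclotomic polynomial as a denominator, an observation credited there to Sinnott. Comparing lowest terms is the classical device for showing that the group algebra of an ordered group has no zero divisors.

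\section{Notations}

Throughout, $K/\Q_p$ is a finite extension containing the values of $\theta$, with valuation ring $O_K$, uniformizer $\pi$ and residue field $\F_q$. A bar denotes reduction modulo $\pi$. We put:
$$\Lambda=O_K[[T]],\qquad X=1+T,\qquad \kappa=1+pd.$$
The map $(\eta,a)\mapsto\eta\kappa^{a}$ is a bijection from $\mu_{p-1}\times\Z_p$ onto $\Z_p^*$. We fix a set $S$ of representatives of $\mu_{p-1}/\{\pm1\}$. Euler's function is written $\phi$, and $\Phi_d$ is the $d$th cyclotomic polynomial.

As a topological ring, $\Lambda$ is the projective limit of the rings $\Lambda_n=\Lambda/(X^{p^n}-1)$, $n\geq0$ (\cite{WAS}, Theorem 7.1). For $a\in\Z_p$, the image of $X^a$ in $\Lambda_n$ depends only on $a$ modulo $p^n$, and these $p^n$ images form an $O_K$-basis. Since $X^{p^n}-1\equiv T^{p^n}\pmod\pi$, we have:
\begin{equation}\label{basis}
\text{the $X^a$, $a\in\Z_p/p^n\Z_p$, form an $\F_q$-basis of $\F_q[[T]]/(T^{p^n})$.}
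\end{equation}
Taking $n$ large, we see that the $X^a$, $a\in\Z_p$, are linearly independent over $\F_q$. A {\sl pseudo-polynomial} is a finite sum $\sum c_aX^a\in\F_q[[T]]$, with $c_a\in\F_q$; its {\sl exponents} are the $a$ such that $c_a\neq0$. A {\sl pseudo-rational function} is a quotient of two pseudo-polynomials.

\section{Preliminaries}

Our first lemma takes the place of Sinnott's independence theorem.

\begin{Lemma}\label{order}
Let $R(t)\in\F_q(t)$ be non-zero, with $R(0)=0$ and $R(1/t)=\pm R(t)$. Let $r\geq1$, let $c_1,\dots,c_r\in\F_q^*$, and let $b_1,\dots,b_r\in\Z_p\setminus\{0\}$ satisfy $b_i\neq\pm b_j$ for $i\neq j$. Then
$$W=\sum_{i=1}^r c_iR(X^{b_i})\in\F_q((T))$$
is not a pseudo-polynomial.
\end{Lemma}
\begin{Proof}
Suppose that it is one. The $b_i$ and the exponents of $W$ generate a subgroup of $\Z_p$ isomorphic to some $\Z^s$, and we order this subgroup lexicographically. As $R(1/t)=\pm R(t)$, we may change signs and renumber so that $0<b_1<\dots<b_r$. Write $R=P/Q$, where $P$ and $Q$ are polynomials, $Q(0)=1$, and $P$ has lowest term $ut^k$ with $k\geq1$. Then:
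$$W\prod_{j}Q(X^{b_j})=\sum_i c_iP(X^{b_i})\prod_{j\neq i}Q(X^{b_j}).$$
Each $Q(X^{b_j})$ has lowest term $1$. Hence the right-hand side has lowest term $c_1uX^{kb_1}$, and so does $W$. Thus $W\neq0$ and all its exponents are positive. But the substitution $X\mapsto X^{-1}$ sends $W$ to $\pm W$, so its set of exponents is stable under $a\mapsto-a$. This is a contradiction.
\end{Proof}

The second lemma is the norm estimate used in \cite{ANG}.

\begin{Lemma}\label{norm}
Let $G$ be a non-zero pseudo-polynomial whose exponents all have the form $\sum_{\eta\in S}u_\eta\eta$, with integers $0\leq u_\eta\leq D$. If $T^{p^n}$ divides $G$, then:
$$p^n\leq\Big(\frac{p-1}{2}\,D\Big)^{\phi(p-1)}.$$
\end{Lemma}
\begin{Proof}
By (\ref{basis}), two distinct exponents of $G$ are congruent modulo $p^n$. Their difference $\alpha$ belongs to $\Z[\mu_{p-1}]\subset\Z_p$, and so do all its conjugates. The norm of $\alpha$ from $\Q(\mu_{p-1})$ to $\Q$ is therefore a non-zero integer divisible by $p^n$. On the other hand, $|\alpha|\leq\frac{p-1}{2}D$ in each of the $\phi(p-1)$ complex embeddings of this field.
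\end{Proof}

\section{The Leopoldt transform in reverse}

Up to normalization, the following map is a right inverse of the Leopoldt transform. We will only use the three properties listed.

\begin{Proposition}\label{transform}
Let $\delta\in\Z/(p-1)\Z$. There is a continuous $O_K$-linear map $M:\Lambda\to\Lambda$ with the following properties.\par
\noindent 1) For $a\in\Z_p$, $M(X^a)=\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}X^{\eta\kappa^{-a}}$.\par
\noindent 2) For $g\in\Lambda$ and $n\geq0$, if $T^{p^n}$ divides $\overline g$, then $T^{p^{n+1}}$ divides $\overline{M(g)}$.\par
\noindent 3) For $g\in\Lambda$, we have in $K[[Z]]$:
$$M(g)(e^Z-1)=(p-1)\sum_{\substack{m\geq0\\ m\equiv\delta\ ({\rm mod}\ p-1)}}g(\kappa^{-m}-1)\,\frac{Z^m}{m!}.$$
\end{Proposition}
\begin{Proof}
The class of $\kappa^{-a}$ modulo $p^{n+1}$ depends only on $a$ modulo $p^n$. So the formula in 1) defines compatible linear maps $\Lambda_n\to\Lambda_{n+1}$, and their limit $M$ satisfies 1) and 2). In 3), the coefficient of $Z^m$ on either side is linear and continuous in $g$, so it suffices to take $g=X^a$. In that case the left-hand side is
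$$\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}e^{\eta\kappa^{-a}Z}=\sum_{m\geq0}\Big(\sum_{\eta\in\mu_{p-1}}\eta^{m-\delta}\Big)\kappa^{-am}\,\frac{Z^m}{m!},$$
and the inner sum is $p-1$ if $m\equiv\delta\pmod{p-1}$ and $0$ otherwise.
\end{Proof}

We write $\overline M$ for the $\F_q$-linear map induced on $\F_q[[T]]$. By 1), it sends pseudo-polynomials to pseudo-polynomials.

\section{Application to Iwasawa power series}

Decompose $\theta$ as $\chi\omega^{\delta+1}$, where $\omega$ is the Teichm\"uller character and $\chi$ is primitive of conductor $d$. From now on $M$ is the map attached to this $\delta$. Since $\theta$ is even, $\chi(-1)=(-1)^{\delta+1}$. When $d=1$ we take $\chi(a)=1$ for every integer $a$, including $0$. Put:
$$F(t)=\frac{\sum_{a=1}^d\chi(a)t^a}{1-t^d},\qquad R(t)=F(t)-\chi(p)F(t^p).$$
By the definition of the Bernoulli numbers $B_{n,\chi}$, and with $L(-m,\chi)=-B_{m+1,\chi}/(m+1)$, we have:
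\begin{equation}\label{bern}
F(e^Z)=-\frac{B_{0,\chi}}{Z}+\sum_{m\geq0}L(-m,\chi)\frac{Z^m}{m!},\qquad B_{0,\chi}=\frac1d\sum_{a=1}^d\chi(a).
\end{equation}
All that we assume about $f=f(T,\theta)$ is its defining property (\cite{WAS}, Theorems 5.11 and 7.10): it lies in $\Lambda$ and, for $m\geq0$ with $m\equiv\delta\pmod{p-1}$,
\begin{equation}\label{interp}
f(\kappa^{-m}-1,\theta)=(1-\chi(p)p^m)\,L(-m,\chi).
\end{equation}

\begin{Lemma}\label{rational}
${}$\par
\noindent 1) $F(1/t)=(-1)^\delta(F(t)+\chi(0))$ and $R(1/t)=(-1)^\delta R(t)$.\par
\noindent 2) $\Phi_d(t)F(t)$ lies in $O_K[t]$ and has degree at most $\phi(d)$.
\end{Lemma}
\begin{Proof}
1) Changing $a$ into $d-a$ gives:
$$F(1/t)=-\chi(-1)\,\frac{\sum_{a=0}^{d-1}\chi(a)t^a}{1-t^d}=(-1)^\delta(F(t)+\chi(0)).$$
The formula for $R$ follows, because $\chi(0)(1-\chi(p))=0$.

\noindent 2) Let $\zeta$ be a root of unity whose order $d'$ divides $d$, with $d'<d$. As $\chi$ is primitive, there is $b\equiv1\pmod{d'}$, prime to $d$, with $\chi(b)\neq1$. Changing $a$ into $ab$ shows that $\sum_{a=1}^d\chi(a)\zeta^a$ is equal to $\chi(b)$ times itself, hence is zero. So the monic polynomial $(t^d-1)/\Phi_d(t)$ divides the numerator of $F$.
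\end{Proof}

\begin{Lemma}\label{link}
${}$\par
\noindent 1) The series $H(T)=\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}F(X^\eta)$ lies in $\Lambda$.\par
\noindent 2) For $a\in\Z_p$, $M(X^af)=\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}R(X^{\eta\kappa^{-a}})$.
\end{Lemma}
\begin{Proof}
We identify $K((T))$ with $K((Z))$ by $X=e^Z$. For $c\in\Z_p\setminus\{0\}$, (\ref{bern}) gives:
$$\sum_{\eta\in\mu_{p-1}}\eta^{-\delta}F(X^{\eta c})=(p-1)\sum_{\substack{m\geq0\\ m\equiv\delta\ ({\rm mod}\ p-1)}}c^mL(-m,\chi)\frac{Z^m}{m!}.$$
There is no term in $1/Z$: if $\chi\neq1$ then $B_{0,\chi}=0$, and if $\chi=1$ then $\sum_\eta\eta^{-\delta-1}=0$ since $\theta\neq1$.

The case $c=1$ shows that $H$ has no pole at $T=0$. Moreover $TH\in\Lambda$, because $1-X^{d\eta}\in T\Lambda^*$. This proves 1). For 2), subtract $\chi(p)$ times the case $c=p\kappa^{-a}$ from the case $c=\kappa^{-a}$. By (\ref{interp}) and 3) of Proposition \ref{transform}, the resulting right-hand side is $M(X^af)$.
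\end{Proof}

The denominators in Lemma \ref{link} have the form $1-X^c$ with $c\neq0$. They are non-zero modulo $\pi$, so both formulas reduce to identities in $\F_q((T))$. We are ready for Angl\`es' theorem.

\begin{Theorem}\label{main}
For every even Dirichlet character $\theta\neq1$ of conductor $d$ or $pd$, $p\nmid d$:\par
\noindent 1) the series $\overline{f(T,\theta)}$ is not pseudo-rational;\par
\noindent 2) $\lambda(f(T,\theta))<\big(\frac{p-1}{2}\phi(d)\big)^{\phi(p-1)}$.
\end{Theorem}
\begin{Proof}
1) Let $C=\sum_i c_iX^{a_i}$ be a non-zero pseudo-polynomial, with $c_i\in\F_q^*$ and the $a_i$ distinct. Apply 2) of Lemma \ref{link}, and group $\eta$ with $-\eta$ by 1) of Lemma \ref{rational}:
$$\overline M(C\overline f)=\sum_i\sum_{\eta\in S}2c_i\,\overline\eta^{\,-\delta}\,\overline R(X^{\eta\kappa^{-a_i}}).$$
The numbers $\eta\kappa^{-a_i}$ are distinct up to sign, and the expansion of $\overline R(t)$ at $0$ begins with $t$. By Lemma \ref{order}, $\overline M(C\overline f)$ is not a pseudo-polynomial. Therefore $C\overline f$ is not one either, which proves 1).

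\smallskip
\noindent 2) By 1), $\overline f\neq0$, so $\lambda=\lambda(f)$ is the order of $\overline f$ at $T=0$. The bound is clear if $\lambda=0$. Otherwise, choose $n\geq0$ such that $p^n\leq\lambda<p^{n+1}$. Lemma \ref{link} with $a=0$ gives:
$$\overline M(\overline f)=\overline H(T)-\overline{\chi(p)}\;\overline H(T^p).$$
This series is not constant, by the case $C=1$ above. So $\overline H-\overline H(0)$ is non-zero; let $j\geq1$ be its order. As $j<pj$, the coefficient of $T^j$ in $\overline M(\overline f)$ is non-zero. Since $T^{p^n}$ divides $\overline f$, 2) of Proposition \ref{transform} forces $j\geq p^{n+1}$. Hence
$$G=\big(\overline H-\overline H(0)\big)\prod_{\eta\in S}\overline{\Phi_d}(X^\eta)$$
is non-zero and divisible by $T^{p^{n+1}}$.

By 1) of Lemma \ref{rational}, $H$ differs from $2\sum_{\eta\in S}\eta^{-\delta}F(X^\eta)$ by a constant. By 2) of the same lemma, $G$ is then a polynomial in the $X^\eta$, $\eta\in S$, of degree at most $\phi(d)$ in each. Lemma \ref{norm} yields:
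$$\lambda<p^{n+1}\leq\Big(\frac{p-1}{2}\,\phi(d)\Big)^{\phi(p-1)},$$
as required.
\end{Proof}

Part 1) contains the theorems of Ferrero-Washington and of Sinnott recalled at the beginning. Part 2) is the estimate from which Angl\`es deduces his bound for the lambda invariant of an abelian number field (\cite{ANG}, Corollary 4.6). For $d=1$ and $p\geq5$, the norm estimates of \cite{JL} apply as they stand to the number $\alpha$ in Lemma \ref{norm}, so their sharper bounds can be reached by the same route.

\end{document}
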